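\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{sect}{}[section]
\newtheorem{subsect}{}[sect]
\newcommand{\ox}{\otimes}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\aug}{\operatorname{aug}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Cycles and Cocycles in the\\ Carter-Kauffman-Saito State Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carter, Kauffman, and Saito used the Crane-Yetter cocycles of a finite
group $G$ to define a state sum on triangulated $4$-manifolds. Their
argument for its invariance proceeds through Pachner moves and singular
triangulations, and it requires extra symmetries of the cocycles.

In this paper we give a short proof that uses neither moves nor
symmetries. The weight of a state is the value of one cocycle on one cycle,
and a chain homotopy shows that the state sum is a Dijkgraaf-Witten
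invariant for $G\times G$. The normalization and a sign rule in the
original definition have to be corrected; examples show that invariance
fails otherwise.
\end{abstract}

\tableofcontents

\section{Introduction}

Dijkgraaf and Witten \cite{DW} obtained manifold invariants from the
cohomology of finite groups. Crane and Frenkel \cite{CF} proposed Hopf
categories as initial data for state sums in dimension $4$, and Crane and
Yetter \cite{CY} described categorifications of the Drinfeld double of a
finite group by triples of cocycles $(\alpha,\phi,\beta)$. Carter,
Kauffman, and Saito \cite{CKS} placed these cocycles on the tetrahedra,
faces, and edges of a triangulated $4$-manifold. Their Main Theorem
\cite[6.3.2]{CKS} asserts that the resulting partition function does not
depend on the triangulation, on an auxiliary triangulation of the dual
complex, or on the order of the vertices.

The argument in \cite{CKS}, which is the only one known to us, treats these
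three choices separately. It factors the $4$-dimensional Pachner moves
through cone, taco, and pillow moves, develops a relative Pachner theorem
for the dual $3$-cells, and imposes symmetries on the cocycles to handle
the order.

In this paper we remove all three choices at once by evaluating the sum.
The proof has two steps. First, a state lifts to the universal cover, where
it is described by functions on vertices and dual vertices that are
equivariant for a homomorphism $\rho:\pi_1(M)\to G\times G$. Second, the
weight of the state is the value of a cocycle on the cycle
$\sum_\sigma\sigma\ox\sigma^*$, and projecting this cycle to its first
factor shows that the weight depends on $\rho$ alone. Only covering spaces,
dual cells, and the fundamental class are assumed known.

The theorem is false if the definition in the arXiv version of \cite{CKS},
to which our references point, is taken literally. The normalization must
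be one factor $|G|^{-1}$ for each vertex and each dual vertex, and the sign
of a tetrahedron must take account of the direction of its dual edge. With
these corrections we prove the theorem for all the groups, cocycles,
manifolds, and triangulations considered there. We also drop the symmetry
hypothesis, whose necessity was left open in \cite[5.2]{CKS}.

The ingredients have the following sources. Crane and Yetter \cite{CY}
observed that their equations define a cocycle in a double complex. Double
complexes of this kind go back to Kac \cite{Kac}; their homogeneous form,
and the fact that they compute the cohomology of a factorized group, can be
found in Baaj-Skandalis-Vaes \cite{BSV}. The cycle
$\sum\sigma\ox\sigma^*$ expresses the classical proof of Poincar\'e duality
\cite{Mun}. Explaining the invariance of a state sum by a homotopy formula
is an idea of \cite{DW}, carried further by Faria Martins and Porter
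\cite{FMP}. An answer of Dijkgraaf-Witten type is also suggested by
Mackaay's conjecture \cite{Mac} relating the Crane-Frenkel invariants to
state sums from $2$-categories (see also \cite{DR}), and by the result of
D\'ecoppet and Yu \cite{DY} which implies, as Green \cite{Gr} notes, that
finite semisimple Hopf categories are group-theoretical. None of this
categorical work is used below.

We proceed as follows. Section~\ref{chains} contains two standard lemmas on
chain complexes. In Section~\ref{cocycles} the three cocycles are combined
into one. The partition function is defined and the theorem is stated in
Section~\ref{states}, and the proof is given in Section~\ref{inv}.
Section~\ref{corr}, which is not needed for the proof, shows that the two
corrections are necessary.

\section{Triangulations and chain complexes}\label{chains}

In this section we fix notation and recall the two facts from algebraic
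topology that we need. Throughout, $M$ is a closed oriented PL $4$-manifold
and $\Phi$ is a triangulation of $M$. The partition function will be
multiplicative over components, so we take $M$ to be connected. The
universal cover is $\wt M$, and its group of deck transformations is
$\pi$. Chains have integer coefficients.

\begin{sect}{\bf Dual complexes.}
\addcontentsline{toc}{subsection}{Dual complexes}
{\rm
The dual complex $\Phi^*$ has a cell $\sigma^*$ of dimension $4-p$ for each
$p$-simplex $\sigma$ of $\Phi$, and $\sigma^*\subset\theta^*$ exactly when
$\theta\subset\sigma$. A {\it $3$-face triangulation} $\Phi^!$ is a
simplicial subdivision of the $3$-skeleton of $\Phi^*$ whose new vertices,
if any, lie in the interiors of $3$-cells.

Choose any total orders on the vertices of $\Phi$ and of $\Phi^!$. The
vertices of a simplex are always listed in increasing order. Orient the
$4$-simplices of $\Phi$ like $M$, and all other simplices of $\Phi$ and
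$\Phi^!$ by the order. Orient $\sigma^*$ so that $\sigma$ followed by
$\sigma^*$ gives the orientation of $M$. If $\tau$ is a simplex of $\Phi^!$
of top dimension in $\sigma^*$, put $\epsilon(\sigma,\tau)=1$ when $\tau$
is oriented like $\sigma^*$, and $\epsilon(\sigma,\tau)=-1$ otherwise. Thus
subdivision is the chain map
\begin{equation}\label{sd}
\sigma^*\longmapsto\sum_\tau\epsilon(\sigma,\tau)\,\tau .
\end{equation}
The three complexes lift to complexes $\wt\Phi$, $\wt\Phi^*$, $\wt\Phi^!$
in $\wt M$. We lift the orientations, and the order within each simplex, as
well.
}\end{sect}

\begin{sect}{\bf The diagonal cycle.}
\addcontentsline{toc}{subsection}{The diagonal cycle}
{\rm
Tensor products of complexes carry the usual differential
$\partial(c\ox c')=\partial c\ox c'+(-1)^{\deg c}c\ox\partial c'$. Put
\[
P=C(\wt\Phi)\ox C(\wt\Phi^*),\qquad
z=\sum_\sigma\sigma\ox\sigma^*\in P_4 ,
\]
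where the sum contains one lift of every simplex of $\Phi$. The diagonal
action of $\pi$ permutes the basis of $P$ freely, so $P$ is a complex of
free $\Z\pi$-modules.
}\end{sect}

\begin{subsect}{\bf Lemma.}\label{cycle}
The chain $\partial z$ is a sum of terms $c-\gamma c$ with $c\in P_3$ and
$\gamma\in\pi$.
\end{subsect}
{\it Proof.}
Let $\theta$ be a face of codimension one of $\sigma$. The incidence
numbers satisfy
\begin{equation}\label{inc}
[\theta^*:\sigma^*]=(-1)^{\dim\sigma}[\sigma:\theta].
\end{equation}
Indeed, let $\nu$ be the direction from the barycenter of $\theta$ to that
of $\sigma$. It points into $\sigma$ along $\theta$, and out of $\theta^*$
along $\sigma^*$. The orientation of $M$ is therefore
\[
(\sigma,\sigma^*)=[\sigma:\theta]\,(-\nu,\theta,\sigma^*)
=(-1)^{\dim\sigma}[\sigma:\theta]\,(\theta,\nu,\sigma^*),
\]
and it is also
$(\theta,\theta^*)=[\theta^*:\sigma^*]\,(\theta,\nu,\sigma^*)$.

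Each such incident pair in $\Phi$ contributes two terms to $\partial z$,
namely lifts of $\theta\ox\sigma^*$ with coefficients $[\sigma:\theta]$ and
$(-1)^{\dim\theta}[\theta^*:\sigma^*]$. The coefficients are opposite by
(\ref{inc}), and two lifts of an incident pair differ by a deck
transformation. $\Box$

\begin{sect}{\bf Comparison of chain maps.}
\addcontentsline{toc}{subsection}{Comparison of chain maps}
{\rm
Our complexes lie in non-negative degrees and have an augmentation $\aug$
to $\Z$ that sends each basis element of degree $0$ to $1$. A
{\it $\pi$-map} is a $\pi$-equivariant chain map that preserves the
augmentation. The next lemma is the usual comparison lemma of homological
algebra \cite[I.7.4]{Br}.
}\end{sect}

\begin{subsect}{\bf Lemma.}\label{compare}
Let $Q$ and $R$ be augmented complexes of $\Z\pi$-modules, with $Q$ free
and $\cdots\to R_1\to R_0\to\Z\to0$ exact. Then $\pi$-maps $Q\to R$ exist,
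and one given in degrees $\le n$ extends to all degrees. Any two satisfy
$F-F'=\partial H+H\partial$ for an equivariant $H$ of degree $1$.
\end{subsect}
{\it Proof.}
Work by induction on the degree of an element $c$ of a $\Z\pi$-basis of
$Q$, treating the augmentation as the boundary in degree $0$. In degree
$-1$ the maps are the identity and $H=0$. The chains $F\partial c$ and
$Fc-F'c-H\partial c$ are cycles, hence boundaries. For the first assertion
choose $Fc$ with boundary $F\partial c$. For the second choose $Hc$ with
boundary $Fc-F'c-H\partial c$. $\Box$

\section{Cocycles and their homogeneous form}\label{cocycles}

Let $G$ be a finite group and $K$ a field in which $|G|\neq0$. We write $h$
for the dual basis element called $\hat h$ in \cite{CY,CKS}.

\begin{sect}{\bf Cocycle conditions.}
\addcontentsline{toc}{subsection}{Cocycle conditions}
{\rm
The initial data are functions $\alpha,\phi,\beta:G^4\to K^\times$ that
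satisfy the four equations of \cite{CY}, \cite[5.1]{CKS}. With
$h_j'=g_1h_jg_1^{-1}$, these are
\begin{align}
&\alpha(g_3,g_2,g_1;h_1)\,\alpha(g_4,g_3g_2,g_1;h_1)\,
 \alpha(g_4,g_3,g_2;h_1')\notag\\
&\quad=\alpha(g_4g_3,g_2,g_1;h_1)\,\alpha(g_4,g_3,g_2g_1;h_1),
 \label{c41}\\[2mm]
&\alpha(g_3,g_2,g_1;h_2)\,\alpha(g_3,g_2,g_1;h_1)\,
 \phi(g_2,g_1;h_2,h_1)\,\phi(g_3,g_2g_1;h_2,h_1)\notag\\
&\quad=\phi(g_3,g_2;h_2',h_1')\,\phi(g_3g_2,g_1;h_2,h_1)\,
 \alpha(g_3,g_2,g_1;h_2h_1),\label{c32}\\[2mm]
&\beta(g_2;h_3',h_2',h_1')\,\beta(g_1;h_3,h_2,h_1)\,
 \phi(g_2,g_1;h_2,h_1)\,\phi(g_2,g_1;h_3,h_2h_1)\notag\\
&\quad=\phi(g_2,g_1;h_3,h_2)\,\phi(g_2,g_1;h_3h_2,h_1)\,
 \beta(g_2g_1;h_3,h_2,h_1),\label{c23}\\[2mm]
&\beta(g_1;h_3,h_2,h_1)\,\beta(g_1;h_4,h_3h_2,h_1)\,
 \beta(g_1;h_4,h_3,h_2)\notag\\
&\quad=\beta(g_1;h_4h_3,h_2,h_1)\,\beta(g_1;h_4,h_3,h_2h_1).\label{c14}
\end{align}
Nothing else is assumed about these functions.
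}\end{sect}

\begin{sect}{\bf A single cocycle.}
\addcontentsline{toc}{subsection}{A single cocycle}
{\rm
Let $\Gamma=G\times G$ act on two copies $X$ and $Y$ of the set $G$ by
\[
(k,l)\cdot x=kx,\qquad (k,l)\cdot y=lyk^{-1}.
\]
The action on $X\times Y$ is free and transitive, since $(k,l)$ sends
$(1,1)$ to $(k,lk^{-1})$.

Let $C_p(X)$ be the free abelian group on all tuples $(x_0,\dots,x_p)$ in
$X$, with the alternating sum of deletions as boundary. Prefixing a fixed
element to each tuple shows that $C(X)$ is chain homotopy equivalent to
$\Z$. The same holds for $C(Y)$, and hence for
\[
R=C(X)\ox C(Y).
\]
So $R$ has the exactness required in Lemma~\ref{compare}. We give a basis
element $(x_0,\dots,x_p)\ox(y_0,\dots,y_q)$ the {\it coordinates}
\begin{equation}\label{coord}
g_i=x_i^{-1}x_{i-1}\quad(1\le i\le p),\qquad
h_j=x_0^{-1}y_j^{-1}y_{j-1}x_0\quad(1\le j\le q).
\end{equation}
These are unchanged by the action of $\Gamma$. Define a $\Gamma$-invariant
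homomorphism $\omega:R_4\to K^\times$ by giving it the values
\[
\alpha(g_3,g_2,g_1;h_1),\qquad \phi(g_2,g_1;h_2,h_1),\qquad
\beta(g_1;h_3,h_2,h_1)^{-1}
\]
on basis elements of bidegrees $(3,1)$, $(2,2)$, $(1,3)$ respectively, and
the value $1$ in bidegrees $(4,0)$ and $(0,4)$.
}\end{sect}

\begin{subsect}{\bf Lemma.}\label{omega}
We have $\omega(\partial c)=1$ for all $c\in R_5$.
\end{subsect}
{\it Proof.}
Deleting $x_0$ drops $g_1$ and replaces each $h_j$ by $h_j'$. Deleting
$x_i$, $0<i<p$, replaces $g_{i+1},g_i$ by their product, and deleting $x_p$
drops $g_p$. Deleting a $y_j$ acts on the $h$'s in the same way, but
without conjugation. Write $g$ and $h$ for the full lists of coordinates.
On basis elements of bidegrees $(3,2)$ and $(2,3)$ the values of
$\omega\partial$ are then
\[
\frac{\phi(g_3,g_2;h')\,\phi(g_3g_2,g_1;h)}
     {\phi(g_3,g_2g_1;h)\,\phi(g_2,g_1;h)}\cdot
\frac{\alpha(g;h_2h_1)}{\alpha(g;h_2)\,\alpha(g;h_1)}
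\]
and
\[
\frac{\beta(g_2g_1;h)}{\beta(g_2;h')\,\beta(g_1;h)}\cdot
\frac{\phi(g;h_3,h_2)\,\phi(g;h_3h_2,h_1)}
     {\phi(g;h_3,h_2h_1)\,\phi(g;h_2,h_1)} .
\]
They equal $1$ by (\ref{c32}) and (\ref{c23}). In bidegree $(4,1)$ only the
deletions of $x$'s contribute, and the assertion is (\ref{c41}). In
bidegree $(1,4)$ only the deletions of $y$'s contribute, and it is
(\ref{c14}). In bidegrees $(5,0)$ and $(0,5)$ every factor is $1$. $\Box$

\section{States, weights, and the partition function}\label{states}

In this section we recall the construction of \cite[Section 6]{CKS}, with
the two corrections announced in the introduction.

\begin{sect}{\bf Labeling.}
\addcontentsline{toc}{subsection}{Labeling}
{\rm
A {\it state} $S$ consists of an element $g(e)\in G$ for each edge $e$ of
$\Phi$, and an element $h(e,d)\in G$ for each such $e$ and each edge $d$ of
$\Phi^!$ in $e^*$. Two local rules are imposed.
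\begin{itemize}
\item[(L1)] If $v_0v_1v_2$ is a face of a tetrahedron $T$ of $\Phi$, and
$d=T^*$, then
\begin{gather*}
g(v_0v_2)=g(v_1v_2)\,g(v_0v_1),\qquad h(v_0v_2,d)=h(v_0v_1,d),\\
h(v_1v_2,d)=g(v_0v_1)\,h(v_0v_1,d)\,g(v_0v_1)^{-1}.
\end{gather*}
\item[(L2)] If $w_0w_1w_2$ is a triangle of $\Phi^!$ in $e^*$, then
\[
h(e,w_0w_2)=h(e,w_1w_2)\,h(e,w_0w_1).
\]
\end{itemize}
In \cite{CKS} the pair $(g(e),\widehat{h(e,d)})$ is the color of $(e^*,d)$,
and also of $(e,T)$ when $d=T^*$. The rules there make the first entry
constant on each triangle in $e^*$, and hence on all of $e^*$.
}\end{sect}

\begin{sect}{\bf Weighting.}
\addcontentsline{toc}{subsection}{Weighting}
{\rm
Let $\sigma=v_0\cdots v_p$ be a simplex of $\Phi$ with $1\le p\le3$, and
let $\tau=w_0\cdots w_{4-p}$ be a simplex of $\Phi^!$ in $\sigma^*$. Put
$g_i=g(v_{i-1}v_i)$ and $h_j=h(v_0v_1,w_{j-1}w_j)$, and define
\[
B(\sigma,\tau)=
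\begin{cases}
\alpha(g_3,g_2,g_1;h_1)^{\epsilon(\sigma,\tau)}&\text{if }p=3,\\
\phi(g_2,g_1;h_2,h_1)^{\epsilon(\sigma,\tau)}&\text{if }p=2,\\
\beta(g_1;h_3,h_2,h_1)^{-\epsilon(\sigma,\tau)}&\text{if }p=1.
\end{cases}
\]
The first and last exponents follow the same rule: each compares the
tetrahedron of the pair, followed by the edge of the pair, with the
orientation of $M$. The weight of a tetrahedron, face, or edge $\sigma$ is
$B(\sigma)=\prod_\tau B(\sigma,\tau)$. The weight of the state is
$B(S)=\prod_\sigma B(\sigma)$.
}\end{sect}

\begin{subsect}{\bf Remark.} {\rm
In \cite{CKS} the labels interior to $e^*$ are summed inside the weight of
$e$; here they are summed with the rest of the state. For edges we follow
the general rule of \cite[6.2.3]{CKS}, which reads $\beta$ from the order
of the vertices of each dual tetrahedron. The cocycle symmetries of
\cite[5.2]{CKS} are there to ensure that a factor $B(\sigma,\tau)$ is
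unchanged when the vertices of a triangle or tetrahedron in it are
reordered. When that holds, reading the dual triangles in a local order,
as in \cite[6.2.2]{CKS}, gives the same weights.
}\end{subsect}

\begin{sect}{\bf Partition function.}
\addcontentsline{toc}{subsection}{Partition function}
{\rm
Let $a$ and $b$ be the numbers of vertices of $\Phi$ and of $\Phi^!$. The
{\it partition function} is
\[
\psi=|G|^{-a-b}\sum_S B(S).
\]
}\end{sect}

\begin{subsect}{\bf Definition.}\label{W} {\rm
Given a homomorphism $\rho:\pi\to\Gamma$, let $\pi$ act on $R$ through
$\rho$. The singular chain complex of $\wt M$ is free over $\Z\pi$, so by
Lemma~\ref{compare} there is a $\pi$-map
$f_\rho:C^{\rm sing}(\wt M)\to R$. The cocycle $\omega f_\rho$ is
$\pi$-invariant, and therefore descends to a singular $4$-cocycle on $M$.
Let $W(\rho)\in K^\times$ be its value on the fundamental class $[M]$.

By Lemmas~\ref{compare} and \ref{omega}, another choice of $f_\rho$ changes
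the cocycle on $M$ by a coboundary. Thus $W(\rho)$ is well defined, and no
triangulation enters its definition.
}\end{subsect}

\begin{subsect}{\bf Main Theorem.}\label{main}
Suppose that $\alpha,\phi,\beta$ satisfy {\rm(\ref{c41})--(\ref{c14})}. For
every triangulation $\Phi$, every $3$-face triangulation $\Phi^!$, and all
orders on their vertices,
\[
\psi=\frac1{|G|^2}\sum_{\rho\in\Hom(\pi,\,G\times G)}W(\rho).
\]
In particular $\psi$ depends on none of these choices, and is an invariant
of the oriented manifold $M$.
\end{subsect}

\section{Invariance of the partition function}\label{inv}

In this section we prove the Main Theorem. We count the states in
\ref{counting} and compute their weights in \ref{evaluating}.

\begin{sect}{\bf Counting states.}\label{counting}
\addcontentsline{toc}{subsection}{Counting states}
{\rm
A {\it potential} is a triple $(\rho,\xi,\eta)$ consisting of a
homomorphism $\rho:\pi\to\Gamma$ and $\rho$-equivariant maps
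\[
\xi:\{\text{vertices of }\wt\Phi\}\to X,\qquad
\eta:\{\text{vertices of }\wt\Phi^!\}\to Y.
\]
The values on one lift of each vertex can be chosen freely, so each $\rho$
occurs in exactly $|G|^{a+b}$ potentials. For edges $e=v_0v_1$ and
$d=w_0w_1\subset e^*$ in $\wt M$, put
\begin{equation}\label{pot}
g(e)=\xi(v_1)^{-1}\xi(v_0),\qquad
h(e,d)=\xi(v_0)^{-1}\,\eta(w_1)^{-1}\eta(w_0)\,\xi(v_0).
\end{equation}
Rules (L1) and (L2) hold by cancellation. The labels (\ref{pot}) are
coordinates in the sense of (\ref{coord}), so they are $\pi$-invariant and
define a state on $M$.
}\end{sect}

\begin{subsect}{\bf Lemma.}\label{count}
Every state comes from exactly $|G|^2$ potentials.
\end{subsect}
{\it Proof.}
Lift the state to $\wt M$. We first solve (\ref{pot}) for $(\xi,\eta)$
without asking for equivariance. By (L1) the labels $g$ multiply to $1$
around each triangle, where an edge traversed backwards carries the inverse
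label. Since $\wt M$ is simply connected, multiplication along edge paths
gives a solution $\xi$ of the first equation.

For $e=v_0v_1$ put $\bar h(e,d)=\xi(v_0)\,h(e,d)\,\xi(v_0)^{-1}$. We claim
that this does not depend on $e$. There are three kinds of edges $d$.
\begin{itemize}
\item If $d=T^*$, then $e$ is an edge of the tetrahedron $T$. Rule (L1)
says that $\bar h(e,d)$ agrees on the three edges of any face of $T$, so it
agrees on all six edges.
\item If $d$ is a diagonal of a polygon $\sigma^*$, then $e$ is an edge of
the triangle $\sigma$. By (L2), $\bar h(e,d)$ is the product of the labels
$\bar h(e,T^*)^{\pm1}$ along an arc of $\partial\sigma^*$, and the first
case applies.
\item Any other $d$ lies in only one cell $e^*$.
\end{itemize}
Thus $\bar h$ is a labeling of the edges of $\wt\Phi^!$, and by (L2) it
multiplies to $1$ around each triangle. The complex $\wt\Phi^!$ subdivides
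a $3$-skeleton of $\wt M$, so it is connected and simply connected. Hence
$\bar h(w_0w_1)=\eta(w_1)^{-1}\eta(w_0)$ for some $\eta$. This is the
second equation of (\ref{pot}).

By connectedness, a solution is determined by the pair
$(\xi(v),\eta(w))\in X\times Y$ for one fixed $v$ and one fixed $w$. The
group $\Gamma$ carries solutions to solutions, and it acts freely and
transitively on $X\times Y$. So it acts freely and transitively on the
solutions, and there are $|G|^2$ of them.

Finally, let $(\xi,\eta)$ be a solution and $\gamma\in\pi$. The lifted
state is $\pi$-invariant, so $(\xi\circ\gamma,\eta\circ\gamma)$ is a
solution. It equals $\rho(\gamma)\cdot(\xi,\eta)$ for a unique
$\rho(\gamma)\in\Gamma$, and uniqueness makes $\rho$ a homomorphism. Each
solution therefore belongs to exactly one potential. $\Box$

\begin{sect}{\bf Evaluating weights.}\label{evaluating}
\addcontentsline{toc}{subsection}{Evaluating weights}
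{\rm
The following lemma takes the place of all the moves on triangulations.
}\end{sect}

\begin{subsect}{\bf Lemma.}\label{weight}
If $S$ comes from the potential $(\rho,\xi,\eta)$, then $B(S)=W(\rho)$.
\end{subsect}
{\it Proof.}
We evaluate two $\pi$-maps $P\to R$ on $z$.

Applying $\xi$ to the ordered vertices of each simplex gives a $\pi$-map
$\xi_\#:C(\wt\Phi)\to C(X)$. Subdividing by (\ref{sd}) and then applying
$\eta$ gives a $\pi$-map $\eta_\#:C(\wt\Phi^*)\to C(Y)$ in degrees $\le3$,
which we extend to degree $4$ by Lemma~\ref{compare}. Let
$F=\xi_\#\ox\eta_\#$. Comparing (\ref{pot}) with (\ref{coord}), we see that
$\omega F(\sigma\ox\sigma^*)=B(\sigma)$ when $1\le\dim\sigma\le3$. In
dimensions $0$ and $4$ the value is $1$ by the definition of $\omega$. Thus
\[
\omega(Fz)=B(S).
\]

Let $F'$ be the composite
\[
P\xrightarrow{\ 1\ox\aug\ }C(\wt\Phi)\longrightarrow
C^{\rm sing}(\wt M)\xrightarrow{\ f_\rho\ }R ,
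\]
where $\aug$ is zero in positive degrees and the middle map regards an
ordered simplex as a singular simplex. The chain $(1\ox\aug)z$ is the sum
of one lift of each positively oriented $4$-simplex, so it projects to a
fundamental cycle of $M$. Thus
\[
\omega(F'z)=W(\rho).
\]

By Lemma~\ref{compare}, $F-F'=\partial H+H\partial$ with $H$ equivariant.
Therefore
\[
B(S)\,W(\rho)^{-1}=\omega(\partial Hz)\;\omega(H\partial z).
\]
The first factor is $1$ by Lemma~\ref{omega}. The second is $1$ by
Lemma~\ref{cycle}, because $\omega H$ is $\pi$-invariant. $\Box$

\medskip\noindent
{\it Proof of the Main Theorem.}
By Lemmas~\ref{count} and \ref{weight},
\[
|G|^2\sum_S B(S)=\sum_{(\rho,\xi,\eta)}W(\rho)
=|G|^{a+b}\sum_\rho W(\rho).\qquad\Box
\]

\section{On the normalization and the signs}\label{corr}

Here we show that neither correction can be omitted. Both examples have
$M=S^4$ and $K=\mathbb C$, and their cocycles satisfy the symmetries
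required in \cite{CKS}.

\begin{sect}{\bf Normalization.}
\addcontentsline{toc}{subsection}{Normalization}
{\rm
Let $\Phi$ have $n$ simplices of dimension $4$, and let $\Phi^!$ have $m$
vertices interior to $3$-cells, so that $b=n+m$. The factors printed in
\cite[6.2.3, 6.3.1]{CKS} multiply to $|G|^{-2a-2m}$. With that
normalization the state sum is $|G|^{n-a-m}\psi$.

Take $G\neq1$ and $\alpha=\phi=\beta=1$, so that signs play no role and
$\psi=|G|^{-2}$. For the boundary of the $5$-simplex we have $a=n=6$, and
with $m=0$ the printed normalization gives $|G|^{-2}$. Adding a vertex
inside one dual tetrahedron changes the value to $|G|^{-3}$. If instead we
perform a $(1\rightleftharpoons5)$-move, then $a=7$ and $n=10$. The dual
complex is now the boundary of $\Delta^4\times I$, which can be
triangulated with $m=0$, and the value is $|G|$.

More generally, Lemma~\ref{count} applied to trivial cocycles forces any
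normalization that is independent of the cocycles to be $|G|^{-a-b}$, up to
a factor depending only on $M$ and $G$.
}\end{sect}

\begin{sect}{\bf Signs.}
\addcontentsline{toc}{subsection}{Signs}
{\rm
We have used intersection signs for all three kinds of weights. Reversing
all of them amounts to reversing the orientation of $M$. The sign printed
in \cite[6.2.1]{CKS} for a tetrahedron $T$ is instead $(-1)^j$, where $j$
counts the vertices of $T$ greater than $v$, and $v$ is the vertex for
which $(T,v)$ is a positively oriented $4$-simplex. The dual edges there
are directed by the lexicographic order of the $4$-simplices. Write the
printed sign as $r_T\,\epsilon(T,\tau)$, where $\tau$ is the directed dual
edge and $r_T=\pm1$. We show that it does not give an invariant, even with
the corrected normalization.

Let $G=(\Z/3)^3$, let $\lambda:G\to\Z/3$ be the first coordinate, and let
$\zeta$ be a primitive cube root of unity. Take $\phi=\beta=1$ and
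\[
\alpha(g_3,g_2,g_1;h)=\zeta^{\lambda(h)\det(g_3,g_2,g_1)}.
\]
The conditions and symmetries hold because the exponent is multilinear and
the determinant is alternating. Since $\pi=1$, a potential is an arbitrary
pair $(\xi,\eta)$. Let $D_T(\xi)$ be the determinant belonging to $T$, and
for a $4$-simplex $s$ put $L_s(\xi)=\sum_T r_T[s:T]D_T(\xi)$. By
(\ref{inc}), the weight with the printed signs is
$\zeta^{-\sum_s\lambda(\eta(s^*))L_s(\xi)}$. Averaging over $\eta$ shows
that the state sum is $|G|^{-2}\mu$, where $\mu$ is the proportion of maps
$\xi$ for which every $L_s(\xi)$ vanishes. Constant maps show that
$\mu>0$.

Call $s$ {\it mixed} if $r_T\ne r_{T'}$ for two of its faces. In that case
give the two vertices of $s$ opposite $T$ and $T'$ the same value, and make
the values on $T$ affinely independent. The other three determinants
vanish and $[s:T]D_T=-[s:T']D_{T'}$, so $L_s=\pm2D_T\ne0$. Consequently, if
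there are $N$ disjoint mixed simplices, then $\mu\le(1-|G|^{-5})^N$.

For any $N$, a sufficiently fine barycentric subdivision contains $N$
simplices $s$ whose unions with their five neighbors are pairwise disjoint.
The five neighbors of $s$ have distinct outer vertices, since these are
barycenters of simplices of different dimensions. Number the vertices of
each $s$ consecutively, and let $u$ be the outer vertex across one face
$T$. Moving $u$ from just before this block to just after it reverses the
dual edge of $T$. It preserves the printed sign, because $u$ passes all
four vertices of $T$. So it changes $r_T$, and it does not affect the other
faces of $s$. One of the two positions therefore makes $s$ mixed. Hence the
state sum with the printed signs takes arbitrarily small positive values
on triangulations of $S^4$, and it is not an invariant.
}\end{sect}

\section{Concluding remarks}

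The formula of the Main Theorem also says what the invariant measures, a
question raised at the end of \cite{CKS}. Since $\Gamma$ acts freely on
$X\times Y$, the complex $R$ is a free resolution of $\Z$ over $\Z\Gamma$.
Thus $\omega$ represents a class in $H^4(G\times G;K^\times)$, and
$W(\rho)$ is the value on $[M]$ of its pullback along the map
$M\to B\Gamma$ determined by $\rho$. In other words, $\psi$ is the
$4$-dimensional Dijkgraaf-Witten invariant of $(G\times G,[\omega])$.

It follows that $\psi$ depends only on $\pi_1(M)$ and the image of $[M]$ in
$H_4(\pi_1(M))$. It equals $|G|^{-2}$ for every simply connected $M$, and,
unlike the Donaldson invariants, it cannot distinguish smooth structures on
an oriented manifold.

\end{document}
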